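\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oX}{\overline{\mathcal{X}}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Q}{\mathrm{Q}}
\DeclareMathOperator{\vcd}{VC-dim}
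\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\centerline{\bf\Large Ample completions of complexes of oriented matroids}
\centerline{\bf\Large and of partial cubes}

\bigskip\medskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract} We prove the conjecture of Chepoi, Knauer, and Philibert that the tope graph of every COM (complex of oriented matroids) can be completed to an ample partial cube of the same VC-dimension. The completion is explicit, shatters no new set, and treats parallel faces in the same way. The same authors asked whether all partial cubes of VC-dimension $d$ can be completed within VC-dimension $d+c$, or at least $cd$, for some constant $c$. We answer both questions in the negative: there are partial cubes of VC-dimension at most $d$ all of whose ample supersets have VC-dimension $\Omega(d^{4/3}/\log d)$.}

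\section{Introduction}

Oriented matroids (OMs) \cite{BlLV,FoLa,BjLVStWhZi} axiomatize the sign patterns of central hyperplane arrangements. Ample set systems (AMPs), also called lopsided or extremal \cite{La,BaChDrKo}, originate in the sign patterns of convex sets with respect to the coordinate hyperplanes. Both are special cases of the complexes of oriented matroids (COMs) of Bandelt, Chepoi, and Knauer \cite{BaChKn}, which are modeled on arbitrary arrangements inside an open convex set. A simple COM is determined by its tope graph, and this graph is a partial cube, i.e., an isometric subgraph of a hypercube \cite{BaChKn,KnMa}.

The interest in enlarging a set family to an ample one comes from learning theory. The sample compression conjecture \cite{FlWa} predicts compression schemes of size $O(d)$ for all families of VC-dimension $d$; the bound $O(d^2\log^2 d)$ was obtained recently by Cai et al.\ \cite{Cai}. Ample families have labeled schemes of size $d$ \cite{MoWa}, and their subfamilies inherit these schemes. So one wants to know how much the VC-dimension must grow when a family is made ample. For arbitrary families, Chase, Chornomaz, Hanneke, Moran, and Yehudayoff \cite{Chase} showed that the growth can be exponential. For intersection-closed families, Rubinstein and Rubinstein \cite{RuRu} gave a linear bound.

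Chepoi, Knauer, and Philibert studied this problem for partial cubes. They proved that no growth is needed for partial cubes of VC-dimension $2$ \cite{ChKnPh2d}, for OMs, and for COMs whose facets are uniform OMs (CUOMs) \cite{ChKnPh}. They also found a partial cube of VC-dimension $3$ that needs VC-dimension $4$. This led them to ask whether VC-dimension $d+c$, or at least $cd$, suffices for all partial cubes of VC-dimension $d$, and to propose the following:

\begin{conjecture}[{\cite[Conjecture 1]{ChKnPh}}]\label{conj}
Every tope graph of a COM is contained in an ample partial cube with the same VC-dimension.
\end{conjecture}

They suggested moreover that parallel faces can always be completed identically. Compression schemes of size $d$ were later constructed without completions: proper labeled ones for COMs \cite{ChKnPhLab} and unlabeled ones for OMs \cite{Marc}. To our knowledge, the conjecture and the two questions on partial cubes have remained open.

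In this paper, we settle all three. Theorem \ref{COMtoAMP} proves Conjecture \ref{conj}, including the strengthening about parallel faces. The completion that we construct shatters exactly the same sets as the COM, so it also has the least possible number of vertices. Theorem \ref{PCgap} shows that partial cubes behave differently: some of VC-dimension at most $d$ lie in no ample family of VC-dimension $o(d^{4/3}/\log d)$. We do not know whether the exponent $4/3$ is best possible.

\section{Preliminaries}

\subsection{VC-dimension}
All ground sets are finite, and $[n]=\{1,\dots,n\}$. We identify a subset of $U$ with the vector of $\{-,+\}^U$ that is positive exactly on this subset. The \emph{trace} of a nonempty family $\cS\subseteq 2^U$ on $V\subseteq U$ is $\cS|_V=\{S\cap V: S\in\cS\}$. The set $V$ is \emph{shattered} if $\cS|_V=2^V$. We write $\oX(\cS)$ for the collection of shattered sets and $\vcd(\cS)$ for their largest size. Pajor's inequality \cite{Pa} states that
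\begin{equation}\label{pajor}
|\cS|\le|\oX(\cS)|,
\end{equation}
and $\cS$ is \emph{ample} if equality holds.

\begin{definition}
The \emph{ample dimension} $\ad(\cS)$ of $\cS\subseteq 2^U$ is the least VC-dimension of an ample family $\cA$ with $\cS\subseteq\cA\subseteq 2^U$. If such an $\cA$ has the same VC-dimension as $\cS$, then it is an \emph{ample completion} of $\cS$.
\end{definition}

Traces of ample families are ample (Lemma \ref{ample-facts}), so allowing $\cA$ to use additional elements would not change $\ad(\cS)$.

\subsection{Partial cubes}
We identify $\cS\subseteq 2^U$ with the subgraph it induces in the hypercube $\Q(U)$. Thus $\cS$ is a \emph{partial cube} if any two members $S,S'$ are joined in $\cS$ by a path of length $|S\triangle S'|$. Ample families are partial cubes \cite{BaChDrKo}. A \emph{move} for a pair $S,S'\in\cS$ replaces one of the two sets by a neighbor in $\cS$ that is closer to the other set. By induction on $|S\triangle S'|$, a family is a partial cube as soon as every pair of distinct members admits a move.

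A \emph{restriction} of $\cS$ is its intersection with a subcube of $\Q(U)$. The \emph{cube complex} $K(\cS)$ is the union of all faces of $[-1,+1]^U$ whose vertices all belong to $\cS$.

\subsection{COMs}
Let $X,Y\in\{-,0,+\}^U$ be sign vectors. The \emph{zero set} of $X$ is $X^0=\{e: X_e=0\}$, and the \emph{separator} of $X$ and $Y$ is $S(X,Y)=\{e: X_e=-Y_e\neq0\}$. The \emph{composition} $X\circ Y$ agrees with $Y$ on $X^0$ and with $X$ elsewhere. We write $X\le Y$ if $X$ and $Y$ agree outside $X^0$.

\begin{definition}[\cite{BaChKn}]
A \emph{COM} on $U$ is a nonempty set $\cL\subseteq\{-,0,+\}^U$, whose elements are called \emph{covectors}, such that for all $X,Y\in\cL$:
\begin{itemize}
\item[{\bf (FS)}] $X\circ -Y\in\cL$;
\item[{\bf (SE)}] for each $e\in S(X,Y)$ there is $Z\in\cL$ with $Z_e=0$ and $Z_f=(X\circ Y)_f$ for all $f\notin S(X,Y)$.
\end{itemize}
\end{definition}

Since $X\circ Y=X\circ-(X\circ-Y)$, a COM is closed under composition. The OMs are the COMs containing the zero vector; by (FS) they satisfy $\cL=-\cL$.

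Our inductions pass through non-simple COMs, so we do not assume simplicity. We call $\cL$ \emph{loopless} if $\cT=\cL\cap\{-,+\}^U$ is nonempty; this includes all simple COMs. The elements of $\cT$ are the \emph{topes}, and they induce the \emph{tope graph}. Every ample family is the set of topes of a COM \cite{BaChKn}.

The \emph{face} of $X\in\cL$ is $\F(X)=\{X\circ Y: Y\in\cL\}$. Its topes lie in the cube $\C(X)=\{T\in\{-,+\}^U: X\le T\}$. Two faces $\F(X)$ and $\F(Y)$ are \emph{parallel} if $X^0=Y^0$. In this case the metric projection $T\mapsto Y\circ T$ is an isomorphism between their tope graphs \cite{ChKnPh}.

\section{Auxiliary results}

\subsection{Minors of COMs}
Let $\cL$ be a COM on $U$. For $V\subseteq U$, $e\in U$, and $s\in\{-,0,+\}$, set
\[
\cL|_V=\{X|_V: X\in\cL\}\qquad\text{and}\qquad \cL_e^s=\{X|_{U\setminus\{e\}}: X\in\cL,\ X_e=s\}.
\]

\begin{lemma}[\cite{BaChKn}]\label{minors}
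The set $\cL|_V$ is a COM, and $\cL^s_e$ is empty or a COM.
\end{lemma}

\begin{proof}
Both axioms are preserved when coordinates are forgotten. If $X_e=Y_e=s$, then the covectors supplied by (FS) and (SE) also take the value $s$ at $e$.
\end{proof}

Note that $\F(X)|_{X^0}=\cL|_{X^0}$ for $X\in\cL$. Thus $\cL|_{X^0}$ is the OM carried by the face $\F(X)$.

\subsection{Cube complexes of AMPs}
The rest of this section is used only for Theorem \ref{PCgap}. The following facts are standard; see \cite{La,BaChDrKo} and, for contractibility, \cite[Section 11]{BaChKn}.

\begin{lemma}\label{ample-facts}
Let $\cA$ be ample. Then all traces and all nonempty restrictions of $\cA$ are ample, and $K(\cA)$ is contractible and has dimension $\vcd(\cA)$.
\end{lemma}

We derive two lower bounds for the VC-dimension of an ample family. The first one is the usual nerve argument for theorems of Helly type.

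\begin{lemma}\label{nerve}
Let $t\ge1$, $M\ge2$, and let $\cZ_{i,j}$, for $i\in[t]$ and $j\in[M]$, be restrictions of an ample family $\cA$. Suppose that
\begin{itemize}
\item[(a)] $\bigcap_{j}\cZ_{i,j}=\varnothing$ for each $i\in[t]$;
\item[(b)] $\bigcap_i\bigcap_{j\ne j_i}\cZ_{i,j}\ne\varnothing$ for each $(j_1,\dots,j_t)\in[M]^t$.
\end{itemize}
Then $\vcd(\cA)\ge t(M-1)$.
\end{lemma}

\begin{proof}
Set $q=t(M-1)$ and $K'=\bigcup_{i,j}K(\cZ_{i,j})$. An intersection of some of the complexes $K(\cZ_{i,j})$ is the cube complex of a restriction of $\cA$, so it is empty or contractible. By the nerve theorem \cite[Theorem 10.6]{Bj}, $K'$ is homotopy equivalent to the nerve of this cover. By (a) and (b), the nerve is the join of $t$ boundaries of $(M-1)$-simplices, which is a sphere of dimension $q-1$. Since $K(\cA)$ is contractible,
\[
H_q(K(\cA),K')\cong\widetilde H_{q-1}(K')\ne0 .
\]
Hence $K(\cA)$ has a cell of dimension $q$.
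\end{proof}

The second bound concerns a specific family. For $m\ge1$, $N\ge2$, and $v\in[N]^m$, let
\[
w_v=\{(i,I)\in[m]\times 2^{[N]}: v_i\in I\},\qquad \cC_{m,N}=\{w_v: v\in[N]^m\}.
\]
This family has $N^m$ members and a ground set of size $m2^N$. The next lemma is due to Chase et al.\ \cite{Chase} for $m=1$ and follows from results of Chornomaz, Moran, and Waknine \cite{ChMoWa} in general. We include a proof along the lines of \cite{Chase}. It uses the theorem of Bajm\'oczy and B\'ar\'any \cite{BaBa}: for any continuous map from the boundary of an $(r+1)$-dimensional polytope to $\mathbb R^r$, there are two disjoint faces whose images intersect.

\begin{lemma}\label{hard}
$\ad(\cC_{m,N})\ge (m(N-1)-1)/2$.
\end{lemma}

\begin{proof}
Let $\cA\supseteq\cC_{m,N}$ be ample of VC-dimension $D$. Let $\Pi$ be the product of $m$ simplices with vertex set $[N]$; its dimension is $m(N-1)$. A face $\Gamma$ of $\Pi$ has a vertex set of the form $I_1\times\dots\times I_m$. Let $\cA_\Gamma$ be the restriction of $\cA$ to the smallest subcube containing all $w_v$ with $v\in I_1\times\dots\times I_m$. The complexes $K(\cA_\Gamma)$ are contractible and increase with $\Gamma$. By induction on the skeleta, there is therefore a continuous map $f:\Pi\to K(\cA)$ with $f(\Gamma)\subseteq K(\cA_\Gamma)$ for all $\Gamma$.

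If $\Gamma$ and $\Gamma'$ are disjoint faces, then $I_i\cap I_i'=\varnothing$ for some $i$. The element $(i,I_i)$ then lies in every member of $\cA_\Gamma$ and in no member of $\cA_{\Gamma'}$. So $f(\Gamma)\cap f(\Gamma')=\varnothing$. The $D$-dimensional complex $K(\cA)$ embeds in $\mathbb R^{2D+1}$, and the theorem quoted above gives $\dim\Pi\le 2D+1$.
\end{proof}

\section{Ample completions of COMs}

Fix a linear order on the ground set, say $U=[n]$. The completion is read off from the diagonals of chains of covectors.

\begin{definition}\label{def:amp}
Let $\cL$ be a COM on $[n]$. A chain $X^1\le X^2\le\dots\le X^n$ of covectors, with repetitions allowed, \emph{represents} the vector $T\in\{-,+\}^n$ given by
\[
T_i=\begin{cases} X^i_i&\text{if }X^i_i\ne0,\\ +&\text{if }X^i_i=0.\end{cases}
\]
We denote by $\amp(\cL)$ the set of all vectors represented by such chains. For $n=0$ it consists of the empty vector.
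\end{definition}

Subsets of $U$ always carry the induced order. This section is devoted to the following result.

\begin{theorem}\label{COMtoAMP}
Let $\cL$ be a loopless COM with tope set $\cT$. Then $\amp(\cL)$ is an ample completion of $\cT$. Moreover:
\begin{itemize}
\item[(i)] $\amp(\cL)$ and $\cT$ shatter the same sets, and no ample family containing $\cT$ has fewer members than $\amp(\cL)$;
\item[(ii)] $\amp(\cL)|_V=\amp(\cL|_V)$ for every $V\subseteq U$;
\item[(iii)] $\amp(\cL)$ is the union of the sets $\amp(\cL)\cap\C(X)$ over $X\in\cL$, and each of them is a copy of the completion $\amp(\cL|_{X^0})$ of the corresponding face;
\item[(iv)] if $\F(X)$ and $\F(Y)$ are parallel, then $T\mapsto Y\circ T$ is an isomorphism from $\amp(\cL)\cap\C(X)$ onto $\amp(\cL)\cap\C(Y)$.
\end{itemize}
\end{theorem}

Assertion (iv) is the \emph{parallel faces completion property} proposed in \cite{ChKnPh}.

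Definition \ref{def:amp} imitates the translation of the $i$th hyperplane of an arrangement by $\varepsilon_i$ towards its negative side, where $1\gg\varepsilon_1\gg\dots\gg\varepsilon_n>0$. Such lexicographic perturbations are classical in OM theory \cite[Chapter 7]{BjLVStWhZi} and in computational geometry \cite{EdMu}. Our proof uses only the two axioms. It compares $\amp(\cL)$ with the collection
\[
\cI(\cL)=\bigl\{V\subseteq U:\ \cL|_V=\{-,0,+\}^V\bigr\}.
\]
An induction on the last element shows that $\amp(\cL)$ has at least $|\cI(\cL)|$ members. An induction on the first element shows that it shatters only sets of $\cI(\cL)$. Inequality \eqref{pajor} then forces ampleness.

\begin{example}
Let $\cL$ consist of the sign vectors of the points of the plane $x_1+x_2+x_3=0$. Its tope graph is the $6$-cycle obtained from $\Q_3$ by deleting $(+,+,+)$ and $(-,-,-)$. The constant zero chain represents $(+,+,+)$. A chain representing $(-,-,-)$ would have to end in this vector, which is not a covector. So $\amp(\cL)$ is $\Q_3$ minus one vertex.
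\end{example}

\subsection{Traces and size of the completion}

\begin{lemma}\label{trace}
For every COM $\cL$ and every $V\subseteq U$, we have $\amp(\cL)|_V=\amp(\cL|_V)$.
\end{lemma}

\begin{proof}
Constant chains show that $\amp(\cL)$ is nonempty, which settles the case $V=\varnothing$. Let $V=\{v_1<\dots<v_r\}$ with $r\ge1$. If $X^1\le\dots\le X^n$ represents $T$, then $X^{v_1}|_V\le\dots\le X^{v_r}|_V$ represents $T|_V$.

Conversely, consider a chain $Y^1|_V\le\dots\le Y^r|_V$ in $\cL|_V$, where $Y^1,\dots,Y^r\in\cL$. For $i\in U$, put $X^i=Y^1\circ\dots\circ Y^a$, where $a$ is the largest index with $v_a\le i$, or $a=1$ if there is none. These covectors form a chain, and $X^{v_a}|_V=Y^a|_V$ for all $a$. Hence they represent an extension of the vector represented by the given chain.
\end{proof}

\begin{lemma}\label{count}
For every COM $\cL$, we have $|\amp(\cL)|\ge|\cI(\cL)|$.
\end{lemma}

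\begin{proof}
We use induction on $n$; for $n=0$ both sides equal $1$. Let $\cL'=\cL|_{[n-1]}$. The sets of $\cI(\cL)$ avoiding $n$ form $\cI(\cL')$. By Lemma \ref{trace}, $\amp(\cL')$ is the trace of $\amp(\cL)$ on $[n-1]$. So if no set of $\cI(\cL)$ contains $n$, the induction hypothesis finishes the proof.

Otherwise $\{n\}\in\cI(\cL)$. Then $\cL''=\cL^0_n$ is a COM, and some $Y\in\cL$ has $Y_n=-$. If $n\in V\in\cI(\cL)$, then $V\setminus\{n\}\in\cI(\cL'')$. Thus
\[
|\cI(\cL)|\le|\cI(\cL')|+|\cI(\cL'')|.
\]
Any $T\in\amp(\cL'')$ comes from a chain $X^1\le\dots\le X^{n-1}$ of covectors of $\cL$ vanishing at $n$. Let $X$ be its last term; if $n=1$, let $X$ be the zero covector. Appending $X$ gives a chain representing $(T,+)$, and appending $X\circ Y$ gives a chain representing $(T,-)$. So every vector of $\amp(\cL')$ has an extension in $\amp(\cL)$, and those of $\amp(\cL'')\subseteq\amp(\cL')$ have two. Consequently,
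\[
|\amp(\cL)|\ge|\amp(\cL')|+|\amp(\cL'')|\ge|\cI(\cL')|+|\cI(\cL'')|\ge|\cI(\cL)|.\qedhere
\]
\end{proof}

\subsection{Sets shattered by the completion}

\begin{lemma}\label{full}
If $\cL$ is a COM with $\amp(\cL)=\{-,+\}^U$, then $\cL=\{-,0,+\}^U$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $U'=U\setminus\{1\}$, and write sign vectors as pairs $(s,W)$ with $W\in\{-,0,+\}^{U'}$. Let $T\in\{-,+\}^{U'}$ be arbitrary.

All terms of a chain representing $(-,T)$ have first coordinate $-$. Hence $\cL_1^-$ is nonempty and $T\in\amp(\cL_1^-)$. As $T$ is arbitrary, the induction hypothesis gives
\begin{equation}\label{minus}
(-,W)\in\cL\qquad\text{for all }W\in\{-,0,+\}^{U'}.
\end{equation}

Now let $X^1\le\dots\le X^n$ represent $(+,T)$, so that $X^1_1\in\{0,+\}$. Fix $i\in[n]$ and put $W=X^i|_{U'}$. By \eqref{minus}, $(-,-W)$ is a covector. Since $X^1|_{U'}\le W$, axiom (FS) yields
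\[
X^1\circ-(-,-W)=X^1\circ(+,W)=(+,W)\in\cL .
\]
The separator of the covectors $(+,W)$ and $(-,W)$ is $\{1\}$, so (SE) gives $(0,W)\in\cL$. Thus $X^i|_{U'}\in\cL^0_1$ for every $i$, and therefore $T\in\amp(\cL_1^0)$. By the induction hypothesis, $\cL_1^0=\{-,0,+\}^{U'}$.

In particular $\cL$ contains the zero vector, so $\cL=-\cL$. Now \eqref{minus} shows that $\cL$ contains all vectors $(+,W)$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{COMtoAMP}}
Set $\cA=\amp(\cL)$. Each tope is represented by a constant chain, so $\cT\subseteq\cA$. Assertion (ii) is Lemma \ref{trace}.

If $\cA$ shatters $V$, then $\amp(\cL|_V)=\{-,+\}^V$ by (ii), and $V\in\cI(\cL)$ by Lemma \ref{full}. If $V\in\cI(\cL)$, then composing covectors with a fixed tope shows that $\cT$ shatters $V$. Hence
\[
\oX(\cA)\subseteq\cI(\cL)\subseteq\oX(\cT)\subseteq\oX(\cA),
\]
and these collections coincide. Lemma \ref{count} gives $|\cA|\ge|\oX(\cA)|$, so $\cA$ is ample by \eqref{pajor}. Any ample family containing $\cT$ has at least $|\oX(\cT)|=|\cA|$ members. This proves that $\cA$ is an ample completion and establishes (i).

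Suppose that $X^1\le\dots\le X^n$ represents $T$. Then $X^1\le T$, so the cubes $\C(X)$ cover $\cA$. Moreover, for any $X\in\cL$, the chain $X\circ X^1\le\dots\le X\circ X^n$ represents $X\circ T$. Therefore
\[
\cA\cap\C(X)=\{X\circ T: T\in\cA\}.
\]
The vectors of this set agree with $X$ outside $X^0$, and their restrictions to $X^0$ form $\cA|_{X^0}=\amp(\cL|_{X^0})$. This proves (iii). If $X^0=Y^0$, then the map $T\mapsto Y\circ T$ leaves the coordinates in $X^0$ unchanged, and (iv) follows. \qed

\begin{example}
Let $\cL$ be the COM with tope graph $C_8\square P_3$. It was shown in \cite{ChKnPh} that completing its two facets to uniform OMs does not yield a partial cube. The factors $C_8$ and $P_3$ shatter $11$ and $3$ sets, respectively. By (i), $\amp(\cL)$ has $33$ vertices. By (ii), it lies in the product of the completions of the two factors, so it equals this product.
\end{example}

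\section{Ample completions of partial cubes}

In this section we show that no linear bound holds beyond COMs. All logarithms written $\log$ are to base $2$.

\begin{theorem}\label{PCgap}
There is a constant $\gamma>0$ such that, for every sufficiently large $d$, some partial cube $\cG$ satisfies
\[
\vcd(\cG)\le d\qquad\text{and}\qquad \ad(\cG)\ge\gamma\,\frac{d^{4/3}}{\log d}.
\]
\end{theorem}

The family $\cC_{m,N}$ of Lemma \ref{hard} has large ample dimension, but it is not a partial cube, and we do not try to embed it in one. Instead, we surround each of its members $w$ by a \emph{hole}: a partial cube of VC-dimension $O(\log M)$ that avoids $w$ but agrees with $w$ on any $M-1$ elements. The members of the holes differ from $w$ on large random sets. This allows us to put all holes into one partial cube of small VC-dimension. Finally, we stack $t$ levels of copies of this partial cube. An ample superset either contains all of $\cC_{m,N}$ in one of the copies, or it leaves a hole unfilled at each level. In the first case Lemma \ref{hard} applies, and in the second Lemma \ref{nerve}.

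Throughout this section, $M\ge2$ is an integer and $p=\lceil2\log M\rceil+2$.

\subsection{Holes}
A simple model of a hole is the family of all singletons and pairs of $[M]$, the subdivided complete graph studied in \cite{ChKnPh2d}. We need a version in which the singletons are replaced by large blocks. To construct it, we traverse each block in two opposite directions.

Suppose that a sign $\sigma_i(j)$ is given for every ordered pair of distinct $i,j\in[M]$. Call a sequence $(i_1,\dots,i_q)$ of distinct elements of $[M]$ \emph{homogeneous} if, for each $a<q$, the function $\sigma_{i_a}$ is constant on $\{i_{a+1},\dots,i_q\}$. A homogeneous sequence stays homogeneous if we delete a term or exchange the last two terms. The next lemma is the first moment argument familiar from transitive subtournaments \cite{ErMo}.

\begin{lemma}\label{signs}
The signs can be chosen so that every homogeneous sequence has at most $p$ terms.
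\end{lemma}

\begin{proof}
Choose the signs independently and uniformly, and let $q=p+1$. A fixed sequence with $q$ terms is homogeneous with probability $2^{-\binom{q-1}{2}}$. There are at most $M^q$ such sequences, and $\binom{q-1}{2}>q(q-3)/2\ge q\log M$.
\end{proof}

Fix such signs. Let $B_1,\dots,B_M$ be disjoint nonempty linearly ordered sets, called \emph{blocks}. A \emph{segment of type $+$} of a block is an initial segment, and a \emph{segment of type $-$} is a final segment. The empty set and the whole block are segments of both types. For $F\subseteq B_1\cup\dots\cup B_M$, write $F_i=F\cap B_i$.

\begin{definition}
A \emph{witness} for $F$ is a homogeneous sequence $(i_1,\dots,i_q,c)$, with $q\ge0$, such that
\begin{itemize}
\item $F_c=B_c$;
\item $F_i$ is a segment of $B_i$ of type $\sigma_i(c)$ for $i\in\{i_1,\dots,i_q\}$;
\item $F_i=\varnothing$ for all other $i$.
\end{itemize}
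We call $c$ the \emph{core}, and we call the indices $i_1,\dots,i_q$ and their segments \emph{auxiliary}. Let $\cH(B_1,\dots,B_M)$ be the family of all sets that have a witness.
\end{definition}

Each block belongs to this family. A witness remains a witness when an auxiliary segment is lengthened or shortened by one element, keeping its type.

\begin{proposition}\label{hole}
The family $\cH(B_1,\dots,B_M)$ is a partial cube of VC-dimension at most $2p$.
\end{proposition}

\begin{proof}
A shattered set is contained in a member of the family, so it meets at most $p$ blocks. It has at most two elements in each block, because no initial or final segment contains only the middle one of three elements. This bounds the VC-dimension.

Suppose that two distinct members $F,F'$ admit no move. Choose witnesses for them with cores $c,c'$ and sets of auxiliary indices $J,J'$. After deleting terms, we may assume that all auxiliary segments are nonempty.

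\begin{claim}\label{equal}
If $i\in J\cup J'$, then $F_i=F'_i$. If this set is not $B_i$, then $i\in J\cap J'$ and $\sigma_i(c)=\sigma_i(c')$.
\end{claim}

\begin{proof}
By symmetry, let $i\in J$. If $F_i'=\varnothing$, then shortening $F_i$ is a move. If $F'_i=B_i$, then either $F_i=B_i$ or lengthening $F_i$ is a move. So we may assume $\varnothing\ne F_i'\ne B_i$, which implies $i\in J'$.

Suppose that $\sigma_i(c)\ne\sigma_i(c')$, and let $x$ be the element that is lost when $F_i$ is shortened. If $x\notin F'_i$, then shortening $F_i$ is a move. If $x\in F_i'$, then $F_i\cup F_i'=B_i$, and lengthening $F'_i$ is a move. Hence $\sigma_i(c)=\sigma_i(c')$, and the two segments are nested. They are equal, since otherwise shortening the longer one is a move.
\end{proof}

By the claim, $F$ and $F'$ can differ only in $B_c$ and $B_{c'}$. By symmetry, assume that they differ in $B_c$. Then $c\notin J'\cup\{c'\}$, so $F'_c=\varnothing$. The claim also gives $J'\subseteq J\subseteq J'\cup\{c'\}$. Put
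\[
\Phi=\{i\in J:\ i=c'\ \text{ or }\ \sigma_i(c)\ne\sigma_i(c')\}.
\]
By the claim again, $F_i=B_i$ for all $i\in\Phi$.

\smallskip\noindent
\emph{Case 1: $\Phi=\varnothing$.} Then $\sigma_i(c)=\sigma_i(c')$ for all $i\in J'$. Inserting $c$ just before $c'$ in the witness for $F'$ therefore gives another witness for $F'$. In this witness the empty set $F'_c$ is an auxiliary segment. Lengthening it is a move, a contradiction.

\smallskip\noindent
\emph{Case 2: $\Phi\ne\varnothing$.} We first show that
\begin{equation}\label{sides}
\sigma_i(j)=\sigma_i(c)\qquad\text{for all }i\in J\setminus\Phi\text{ and }j\in\Phi.
\end{equation}
Since $i\notin\Phi$, we have $\sigma_i(c)=\sigma_i(c')$, which settles the case $j=c'$. Otherwise both $i$ and $j$ lie in $J\cap J'$. If $j$ preceded $i$ in both witnesses, then $\sigma_j(c)=\sigma_j(i)=\sigma_j(c')$, contrary to $j\in\Phi$. So $i$ precedes $j$ in one of the witnesses, and \eqref{sides} follows from homogeneity.

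Rearrange the witness for $F$ by listing first $J\setminus\Phi$, then $\Phi$, and then $c$, keeping the relative order within each of the two sets. By \eqref{sides}, the new sequence is homogeneous. Exchange its last two terms. The result is a homogeneous sequence ending in some $j\in\Phi$. It is a witness for $F$ with core $j$: the segments indexed by $J\setminus\Phi$ have the right type by \eqref{sides}, and those indexed by $\Phi\cup\{c\}$ are whole blocks. Now $F_c$ is an auxiliary segment. Shortening it is a move, again a contradiction.
\end{proof}

\subsection{A partial cube containing all holes}
Let $\cC$ be any nonempty family of subsets of $U=[n]$, where $n\ge1$, and set
\[
k=\lfloor M\ln(nM|\cC|)\rfloor+1 .
\]
Given a coloring $\chi_w:U\to[M]$ for each $w\in\cC$, define
\[
B_{w,j}=w\cap\chi_w^{-1}(j)\qquad\text{and}\qquad R_{w,j}=w\setminus B_{w,j}.
\]

\begin{lemma}\label{colorings}
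The colorings can be chosen so that no $k$-element subset of $U$ is contained in $R_{w,j}$ for $k$ distinct pairs $(w,j)\in\cC\times[M]$.
\end{lemma}

\begin{proof}
Choose all values $\chi_w(x)$ independently and uniformly. Fix a $k$-set $V$ and $k$ distinct pairs, of which $q_w$ have first entry $w$. If $V\subseteq R_{w,j}$, then $\chi_w$ does not take the value $j$ on $V$. This happens for all $k$ pairs with probability
\[
\prod_{w\in\cC}(1-q_w/M)^k\le e^{-k^2/M}.
\]
There are at most $(nM|\cC|)^k$ choices of $V$ and of the pairs, and $(nM|\cC|)^ke^{-k^2/M}<1$.
\end{proof}

Fix such colorings. Let $\cC^*$ consist of those $w\in\cC$ for which all the sets $B_{w,j}$ are nonempty. Order these sets as subsets of $[n]$. The \emph{hole} of $w\in\cC^*$ is
\[
\cH_w=\{w\setminus F:\ F\in\cH(B_{w,1},\dots,B_{w,M})\}.
\]
By Proposition \ref{hole}, it is a partial cube of VC-dimension at most $2p$. It contains $R_{w,1},\dots,R_{w,M}$.

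We join the holes by closing under intersection, a device also used in \cite{RuRu}. Call the following sets \emph{generators}:
\begin{itemize}
\item[(G1)] the sets $[s]$, for $0\le s\le n$;
\item[(G2)] the sets $R_{w,j}\cup[s]$, for $w\in\cC$, $j\in[M]$, and $0\le s\le n$;
\item[(G3)] the members of $\cH_w$, for $w\in\cC^*$.
\end{itemize}
Let $\cP$ be the family of all intersections of generators. It contains $\varnothing$ and all holes. It also contains $\cC\setminus\cC^*$, because $w=R_{w,j}$ when $B_{w,j}$ is empty.

\begin{proposition}\label{ambient}
The family $\cP$ is a partial cube of VC-dimension less than $4k$.
\end{proposition}

\begin{proof}
Every generator can be reached from $U$ by deleting one element at a time, passing only through generators. For (G1) and (G2), decrease $s$ starting from $n$. For a generator $w\setminus F$ of type (G3), take a witness for $F$ with core $c$. First descend to $R_{w,c}$, and then lengthen the auxiliary segments one element at a time.

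Let $u,v\in\cP$ be distinct, say $u\not\subseteq v$. There is a generator $g$ with $v\subseteq g$ and $u\not\subseteq g$. On the path from $U$ down to $g$, let $g'$ be the first generator that does not contain $u$. Then $u\cap g'\in\cP$ is obtained from $u$ by deleting a single element, and this element is not in $v$. This is a move, so $\cP$ is a partial cube.

Suppose that $\cP$ shatters a set $V$ of size $4k$. Let $V^-$ consist of its first $k$ elements and $V^+$ of its last $k$ elements. Let $x$ be one of the $2k$ remaining elements. Some member of $\cP$ has trace $V\setminus\{x\}$ on $V$, so some generator $g$ contains $V\setminus\{x\}$ but not $x$. We assert that
\begin{equation}\label{extreme}
x\text{ is the first or the last element of }V\setminus R_{w,j}\text{ for some pair }(w,j).
\end{equation}
The generator $g$ is not of type (G1), since it contains elements larger than $x$. There are three other possibilities.
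\begin{itemize}
\item Let $g=R_{w,j}\cup[s]$. Then $x>s$ and $x\notin R_{w,j}$, while all elements of $V$ larger than $x$ lie in $R_{w,j}$.
\item Let $g=w\setminus F\in\cH_w$ and $x\notin w$. If $c$ is the core of a witness for $F$, then $g\subseteq R_{w,c}$. Hence $V\setminus R_{w,c}=\{x\}$.
\item Let $g=w\setminus F\in\cH_w$ and $x\in B_{w,j}$ for some $j$. Then $V\subseteq w$, so $V\setminus R_{w,j}=V\cap B_{w,j}$. The set $F\cap B_{w,j}$ is an initial or final segment of $B_{w,j}$ that meets $V$ exactly in $x$.
\end{itemize}
In each case \eqref{extreme} holds.

The same alternative of \eqref{extreme} holds for at least $k$ of the $2k$ elements $x$. The corresponding pairs $(w,j)$ are distinct, since a set has only one first and one last element. The sets $R_{w,j}$ all contain $V^-$ if the alternative is ``first'', and they all contain $V^+$ if it is ``last''. This contradicts Lemma \ref{colorings}.
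\end{proof}

\subsection{Stacking the holes}
We keep the notation of the previous subsection and define families $\cG_0,\cG_1,\dots$, each containing $\varnothing$. Let $\cG_0=\{\varnothing\}$, on the empty ground set. Given $\cG_{t-1}$, take a copy $\cY_w$ of it for each $w\in\cC^*$. The ground sets of these copies are chosen pairwise disjoint and disjoint from $U$. Set
\[
\cG_t=\cP\ \cup\ \bigcup_{w\in\cC^*}\{h\cup y:\ h\in\cH_w,\ y\in\cY_w\}.
\]

\begin{proposition}\label{tower}
For every $t\ge1$, the family $\cG_t$ is a partial cube with
\[
\vcd(\cG_t)\le 4k+2pt\qquad\text{and}\qquad \ad(\cG_t)\ge\min\{\ad(\cC),\ t(M-1)\}.
\]
\end{proposition}

\begin{proof}
We prove by induction that $\cG_t$ is a partial cube. Consider two members $h\cup y$ and $h'\cup y'$, where $h,h'\subseteq U$ and $y,y'$ are disjoint from $U$. If $y$ and $y'$ are nonempty members of the same $\cY_w$, then both sets lie in the product of the partial cubes $\cH_w$ and $\cY_w$, and we are done. Otherwise $y\cap y'=\varnothing$. Follow shortest paths from $h\cup y$ to $h$, then from $h$ to $h'$ in $\cP$, and then from $h'$ to $h'\cup y'$. The total length is $|y|+|h\triangle h'|+|y'|$, as required.

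Let $V$ be shattered by $\cG_t$. Since $V$ is contained in a member of $\cG_t$, it meets the ground set of at most one $\cY_w$. If it meets none, then $\cP$ shatters $V$. If it meets that of $\cY_w$, then $\cY_w$ shatters $V\setminus U$. Considering the members that contain $V\setminus U$, we also see that $\cH_w$ shatters $V\cap U$. Thus
\[
\vcd(\cG_t)\le\max\{4k,\ 2p+\vcd(\cG_{t-1})\},
\]
and the upper bound follows.

For the lower bound, let $\cA\supseteq\cG_t$ be ample with $\vcd(\cA)<\ad(\cC)$. We must show that $\vcd(\cA)\ge t(M-1)$.

\begin{claim}\label{descent}
The ground set of $\cG_t$ contains disjoint copies $U_1,\dots,U_t$ of $U$, and there are $w_1,\dots,w_t\in\cC^*$, with the following properties. Here $w_i$, $\chi_{w_i}$, and $\cH_{w_i}$ are regarded as living on $U_i$.
\begin{itemize}
\item[(1)] $w_i\notin\cA|_{U_i}$ for every $i$;
\item[(2)] for all $h_1\in\cH_{w_1},\dots,h_t\in\cH_{w_t}$, some member of $\cG_t$ has trace $h_i$ on $U_i$ for every $i$.
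\end{itemize}
\end{claim}

\begin{proof}
Take $U_1=U$. The trace $\cA|_U$ is ample and has VC-dimension less than $\ad(\cC)$, so it misses some $w_1\in\cC$. It contains $\cP\supseteq\cC\setminus\cC^*$, so $w_1\in\cC^*$. This proves the claim for $t=1$.

For $t>1$, consider the trace of $\cA$ on the ground set of $\cY_{w_1}$. It is ample, contains the copy $\cY_{w_1}$ of $\cG_{t-1}$, and has VC-dimension less than $\ad(\cC)$. Induction provides $U_2,\dots,U_t$ and $w_2,\dots,w_t$. Property (2) holds because $\cG_t$ contains the product of $\cH_{w_1}$ and $\cY_{w_1}$.
\end{proof}

Let $\cZ_{i,j}$ consist of the members of $\cA$ that agree with $w_i$ on the color class $\chi_{w_i}^{-1}(j)\subseteq U_i$. This is a restriction of $\cA$. The color classes cover $U_i$, so (1) gives condition (a) of Lemma \ref{nerve}. Given $j_1,\dots,j_t$, apply (2) with $h_i=R_{w_i,j_i}$. The resulting member of $\cA$ agrees with each $w_i$ outside the color class $j_i$, which gives condition (b). Lemma \ref{nerve} now yields $\vcd(\cA)\ge t(M-1)$.
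\end{proof}

\subsection{Proof of Theorem \ref{PCgap}}
Apply Proposition \ref{tower} to $\cC=\cC_{m,N}$, with any linear order on its ground set and with
\[
N=M^2,\qquad m=\lceil M^2/\log M\rceil,\qquad t=\lceil M^3/\log M\rceil .
\]
Here $n=m2^N$ and $|\cC|=N^m$. Hence $\ln(nM|\cC|)=O(M^2)$ and $k=O(M^3)$. Also $pt=O(M^3)$. So $\vcd(\cG_t)\le\beta M^3$ for an absolute constant $\beta$. On the other hand, Lemma \ref{hard} gives
\[
\ad(\cG_t)\ge\min\left\{\frac{m(N-1)-1}{2},\ t(M-1)\right\}=\Omega\!\left(\frac{M^4}{\log M}\right).
\]
Taking $M=\lfloor(d/\beta)^{1/3}\rfloor$ completes the proof. \qed

\section{Discussion}

Theorem \ref{COMtoAMP} shows that the topes of a COM can be made ample at no cost in VC-dimension. Since ample families are themselves tope sets of COMs, the two kinds of extension are equivalent:

\begin{corollary}\label{same}
For every nonempty family $\cS\subseteq 2^U$, the least VC-dimension of the tope set of a COM on $U$ containing $\cS$ equals $\ad(\cS)$.
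\end{corollary}

It was asked in \cite{ChKnPhLab} whether set families, or partial cubes, extend to COMs with only a moderate increase of the VC-dimension. By Corollary \ref{same}, the exponential lower bound of \cite{Chase} for set families applies to COMs as well. So does the bound of Theorem \ref{PCgap} for partial cubes. In particular, the two-step method of \cite{ChKnPh2d}, which passes from a partial cube to a COM and then to an AMP, behaves differently at its two steps. The second step never increases the VC-dimension, whereas the first may have to increase it superlinearly.

Properties of ample families that pass to subfamilies now hold for COMs. For instance, the bound $2d+1$ on the dual VC-dimension of an ample family of VC-dimension $d$ \cite{Chase} extends to tope sets of COMs. Likewise, the question of \cite{ChChMoWa} whether all ample families of VC-dimension $d$ have unlabeled compression schemes of size $d$ is equivalent to the same question for COMs, provided the schemes are not required to be proper.

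The exact growth for partial cubes remains open. Let $f(d)$ be the supremum of $\ad(\cG)$ over all partial cubes $\cG$ of VC-dimension at most $d$. Then $f(2)=2$ by \cite{ChKnPh2d}, $f(3)\ge4$ by \cite{ChKnPh}, and $f(d)=\Omega(d^{4/3}/\log d)$ by Theorem \ref{PCgap}. We have no upper bound, and we do not know whether $f(3)$ is finite. Is $f$ bounded by a polynomial, or can partial cubes show the exponential growth that occurs for arbitrary families?

\end{document}
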